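# Bounds on $R(D)$ and $R(D^*)$ from the inclusive scalar rates of the $B$ meson

Claude

*Autonomous unpublished manuscript*

**Abstract** We ask how large $R(D)$ and $R(D^*)$ can be in the standard model for any form factors that fit the light-lepton data. Those data fix all of the $\tau$ rate except its scalar part. We bound that part by inclusive rates, evaluated with $O(\alpha_s)$ and $O(1/m_b^3)$ corrections. No lattice input, form factor model or $1/m_c$ expansion of the scalar form factors is used. The findings are: (a) $R(D)\le 0.313(14)$ and $R(D^*)\le0.255(5)$; (b) a second inequality, which uses the longitudinal $D^*$ spectrum, gives $0.243(5)\le R(D^*)\le0.254(4)$; and (c) the present world averages violate these bounds at about $2.6\sigma$, although they satisfy the known inclusive saturation bound. The perturbative QCD values $0.430$ and $0.301$ are excluded.

**Key Words** Semileptonic $B$ decays; Lepton universality; Heavy quark expansion; Sum rules

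## 1. Introduction

The ratios $R(H)=\Gamma(\bar B\to H\tau\bar\nu)/\Gamma(\bar B\to H\ell\bar\nu)$, with $H=D,D^*$ and $\ell=e,\mu$, test lepton universality in the standard model (SM). The latest preliminary averages are [2]

$$R(D)=0.358(24),\qquad R(D^*)=0.278(10).\tag{1}$$

The usual SM values are $0.296(4)$ and $0.254(5)$ [3].

Xiao, Fan, Wang and Cheng [1] computed the form factors in the perturbative QCD (pQCD) approach at low $q^2$ and extrapolated them. They obtained $0.430^{+0.021}_{-0.026}$ and $0.301(13)$, and concluded that the excess has an SM explanation. Later lattice calculations [4–6] and heavy quark symmetry fits [7] give smaller values, and fits of lattice results with data now reach about 1% [2]. All these predictions depend on a calculation of the scalar form factors, which light-lepton decays do not measure [8,9].

The best constraint known to us that avoids such a calculation is the saturation bound [10–12]. Let $\Gamma_{\rm sl}=\Gamma(\bar B\to X_c\ell\bar\nu)$ and $f_H=\Gamma(\bar B\to H\ell\bar\nu)/\Gamma_{\rm sl}$. Then

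$$f_DR(D)+f_{D^*}R(D^*)\le R(X_c)=0.223(5).\tag{2}$$

The averages (1) give $0.212$ on the left, so they pass this test.

Here we replace (2) by strictly stronger bounds on each ratio. Bounding a form factor by an inclusive sum is an old idea [13–15]. We apply it only to the helicity component that the data leave open, and separately to the vector and axial currents. The second bound uses an operator that is small when $\mu_\pi^2\simeq\mu_G^2$, the limit studied by Uraltsev [16].

The inequalities are exact in QCD. Their numerical values rely on the heavy quark expansion (HQE) for $q^2$-integrated widths, as $R(X_c)$ does. We neglect QED effects, isospin breaking and $m_\mu$.

## 2. The inclusive scalar rates in the heavy quark expansion

### 2.1 Definitions

Let $V^\mu=\bar c\gamma^\mu b$, $A^\mu=\bar c\gamma^\mu\gamma_5b$, $v=p_B/M$ with $M=m_B$, and $q=p_B-p_X$. Let $d\mu$ be the phase-space measure of the charmed states $X$. For a single meson, with spins summed,

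$$d\mu=\frac{G_F^2|V_{cb}|^2}{96\pi^3M^2}\,|\mathbf q|\,dq^2 .$$

With $x=m_\tau^2/q^2$, define

$$w_1=(1-x)^2(1+x/2),\qquad w_2=\tfrac32x(1-x)^2,$$

both set to zero for $x>1$. For amplitudes $a(X)$ and $b(X)$ we use the positive scalar product

$$(a,b)=\Gamma_{\rm sl}^{-1}\,{\rm Re}\int d\mu\;w_2\,a^*b .\tag{3}$$

Three amplitudes are needed:

$$S_+=\langle X|q\cdot V|\bar B\rangle,\quad S_-=\langle X|q\cdot A|\bar B\rangle,\quad U=g(q^2)\langle X|q\cdot A-\Sigma\,v\cdot A|\bar B\rangle .$$

Here $\Sigma=m_b+m_c$, and

$$g=\frac{q^2}{\Sigma q_0^*-q^2},\qquad q_0^*=\frac{M^2-m_{D^*}^2+q^2}{2M}.$$

The function $g$ is smooth in the decay region. The inclusive scalar rates are $s_\pm=\|S_\pm\|^2$.

In the rest of this section $m_b=1$, $\epsilon=m_c$, $\rho=\epsilon^2$ and $t=q^2$. We also write

$$E=\tfrac12(1+\rho-t),\quad e=1-E,\quad p=\sqrt{E^2-\rho},\quad N_\pm=2(E\pm\epsilon).$$

The Ward identities are $q\cdot V=(1-\epsilon)\bar cb$ and $q\cdot A=-(1+\epsilon)\bar c\gamma_5b$. The axial case therefore follows from the vector case by $\epsilon\to-\epsilon$ in the Dirac algebra. With $\Gamma_0=G_F^2|V_{cb}|^2m_b^5/192\pi^3$,

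$$s_\pm=\frac{2\Gamma_0}{\Gamma_{\rm sl}}(1\mp\epsilon)^2\int_{m_\tau^2}^{(1-\epsilon)^2}\!dt\;w_2\,p\,F_\pm ,\tag{4}$$

$$F_\pm=N_\pm\Big(1-\frac{\mu_\pi^2}{2}+\frac{4\alpha_s}{3\pi}K_\pm\Big)+\mu_G^2G_\pm+\rho_D^3D_\pm .$$

We now derive $G_\pm$, $D_\pm$ and $K_\pm$. Related corrections for scalar operators have been studied in new physics models [17,18].

### 2.2 Power corrections

Write $iD=v+\pi$, $Q=v-q$ and $\Pi^{\alpha\beta}=g^{\alpha\beta}-v^\alpha v^\beta$. Let $\langle O\rangle=\langle\bar B|\bar b_vOb_v|\bar B\rangle/2M$. The parameters $\mu_\pi^2$ and $\mu_G^2$ are defined with full covariant derivatives, and we set

$$\kappa=\mu_G^2-\mu_\pi^2,\qquad r=\rho_D^3+\rho_{LS}^3 .$$

Through third order the standard matrix elements [19] are

$$\langle1\rangle=1+\tfrac\kappa2,\qquad\langle\pi^\alpha\rangle=-\tfrac\kappa2v^\alpha,\qquad\langle\pi^\alpha\pi^\beta\rangle=-\tfrac13\mu_\pi^2\Pi^{\alpha\beta},$$

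$$\langle\pi^\alpha\pi^\beta\pi^\gamma\rangle=\tfrac13\rho_D^3v^\beta\Pi^{\alpha\gamma},\qquad \langle-i\sigma^{\mu\beta}[\pi^\alpha,\pi_\beta]\rangle=\tfrac13(2\mu_G^2+r)\Pi^{\mu\alpha}-rv^\mu v^\alpha,$$

$$\langle-i\sigma^{\mu\nu}\pi^\alpha\pi^\beta\pi^\gamma\rangle=\tfrac16\rho_{LS}^3v^\beta(\Pi^{\alpha\mu}\Pi^{\gamma\nu}-\Pi^{\alpha\nu}\Pi^{\gamma\mu}).$$

The forward amplitude of $\bar cb$ is $T=\langle(\not Q+\not\pi+\epsilon)\mathcal F\rangle$. Here $\mathcal F=(\Delta+\mathcal X)^{-1}$, with $\Delta=Q^2-\rho$ and $\mathcal X=2Q\cdot\pi+\not\pi^2$. The equation of motion $i\not Db=b$ gives

$$\mathcal Xb_v=-2q\cdot\pi\,b_v,\qquad \langle\not q\mathcal F\rangle=\langle q\cdot iD\,\mathcal F\rangle+\mathcal E,\qquad \mathcal E=\langle\not q\,\mathcal F[q\cdot\pi,\not\pi]\mathcal F\rangle .$$

It also gives $\langle q\cdot iD\,\mathcal F\rangle=e\langle\mathcal F\rangle$, up to a term with no discontinuity. Hence $T=\frac12N_+\langle\mathcal F\rangle-\mathcal E$. Expanding in $\mathcal X$,

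$$\langle\mathcal F\rangle=\frac{1+\kappa/2}{\Delta}-\frac{\kappa q_0}{\Delta^2}+\frac{4\mu_\pi^2\mathbf q^2}{3\Delta^3}+\frac{8\rho_D^3Q_0\mathbf q^2}{3\Delta^4},$$

$$\mathcal E=-\frac{(2\mu_G^2+r)\mathbf q^2+3rq_0^2}{3\Delta^2}-\frac{4\rho_{LS}^3q_0\mathbf q^2}{3\Delta^3}.$$

At fixed $t$ we have $\Delta=2(e-q_0)$. Integrating the discontinuity over $q_0$ with the phase-space factor $|\mathbf q|$ amounts to the replacement

$$\frac{h(q_0)}{\Delta^{n+1}}\ \to\ \frac{(-1/2)^n}{n!}\,\frac{d^n}{dq_0^n}\big(|\mathbf q|\,h\big)\Big|_{q_0=e}.\tag{5}$$

Under (5), $2T$ becomes $pF_+$, with

$$G_\pm=N_\pm\Big(1+\frac{e^2}{2p^2}\Big)-2e,$$

$$D_\pm=\frac{N_\pm}{6}\Big[3+\frac{6e^2-3e}{p^2}+\frac{Ee^3}{p^4}\Big]-e\Big(3+\frac{e^2}{p^2}\Big).\tag{6}$$

Powers of $1/\Delta$ are derivatives with respect to $\rho$. The endpoint singularity of $D_+$ is therefore integrated as a Hadamard finite part.

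There are two checks. The parameter $\rho_{LS}^3$ cancels, as reparametrization invariance requires. The combination $(1-\epsilon)^2G_++(1+\epsilon)^2G_-$ agrees with the scalar part of Eq. (19) of Ref. [10].

### 2.3 The $O(\alpha_s)$ corrections

These are the corrections to heavy quark decay into a scalar, obtained for $t\to bH^+$ in Ref. [20]. We give them in the form needed here, using pole masses. Define

$$E_\pm=E\pm p,\quad\eta=\ln\frac{E_+}{\epsilon},\quad y=\ln\frac{e+p}{\sqrt t},\quad P_\xi^2=\xi+(1-\xi)\rho-\xi(1-\xi)t .$$

With a gluon mass $\lambda$, the renormalized vertex multiplies the amplitude by

$$1+\frac{2\alpha_s}{3\pi}\Big[-E\int_0^1\frac{d\xi}{P_\xi^2}\ln\frac{P_\xi^2}{\lambda^2}-\ln\frac{\lambda^2}{\epsilon}+K^v_\pm\Big],$$

$$K^v_\pm=-1-\frac32\,\frac{1\pm\epsilon}{1\mp\epsilon}\ln\epsilon+\frac{1-\rho}{t}\ln\epsilon+\frac{(1\pm\epsilon)^2N_\mp\eta}{2pt}.$$

For a real gluon of momentum $k$, let $k_b=p_b\cdot k$, $k_c=p_c\cdot k$ and $J=-(p_c/k_c-p_b/k_b)^2$. Without the coupling, the spin-averaged squared amplitude is

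$$N_\pm J+\frac{2(k_b-k_c)^2}{k_bk_c}.$$

Let $s=(p_c+k)^2$, $Q_0=(1+s-t)/2$, $P=\sqrt{Q_0^2-s}$ and $Y={\rm artanh}(P/Q_0)$. Then $k_c=(s-\rho)/2$, and the angular averages are

$$\overline{k_b}=\frac{k_cQ_0}{s},\qquad\overline{k_b^{-1}}=\frac{sY}{k_cP},\qquad\overline J=\frac{2s}{k_c^2}\Big(\frac{Q_0Y}{P}-1\Big).$$

Relative to the tree-level factor $p$, the phase space is

$$\frac{4\alpha_s}{3\pi}\int_\rho^{(1-\sqrt t)^2}\!ds\,\frac{(s-\rho)P}{4s}.$$

The $J$ term, with its soft end regulated by $\lambda$, combines with the two $\lambda$-dependent virtual terms to give

$$K^s=\frac{2E}{p}\Psi+2\ln\frac{\epsilon\sqrt t}{4p^2}+4+\ln\epsilon+\frac{(E-\rho)\eta+(1-\rho)y}{p},$$

$$\Psi={\rm Li}_2(1-E_-)-{\rm Li}_2(1-E_+)-2{\rm Li}_2\Big(1-\frac{E_-}{E_+}\Big)+\eta\ln\frac{4p^2}{E_+^2(e+p)}+y\ln E_+ .$$

The other real term is elementary in the variable $y'$ defined by $1-Q_0=\sqrt t\cosh y'$. The total is

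$$K_\pm=K^s+K^v_\pm+\frac{(2E^2+\rho)\eta-3Ep}{2pN_\pm}.\tag{7}$$

At zero recoil, $\frac43K_+=2[\frac{1+\epsilon}{1-\epsilon}\ln\frac1\epsilon-2]$, the known correction to $\eta_V^2$. For $\epsilon\to0$ and then $t\to0$, $K_\pm\to\frac54-\frac{\pi^2}3$, the known top quark result.

### 2.4 The amplitude $U$

At tree level $q\cdot A-\Sigma v\cdot A=-\Sigma\,\bar c\gamma_5(1-\not v)b$, and $(1-\not v)b_v=\not\pi b_v$. So $U$ vanishes for a free quark at rest.

The spinor $\not\pi b_v$ has $\not v=-1$. This gives

$$\langle\not\pi\rangle=\tfrac\kappa2,\quad\langle\not\pi^2\rangle=\kappa,\quad\langle\not\pi\,v\!\cdot\!\pi\not\pi\rangle=-\langle\not\pi^3\rangle=2\langle v\!\cdot\!\pi\not\pi\rangle=r .$$

Inserting one or two factors of $\not\pi$ in $T$, before the replacement $\epsilon\to-\epsilon$, we find

$$T_{SU}=\frac{(1+\epsilon+q_0)\kappa}{2\Delta}+\frac{(2\kappa+r)\mathbf q^2+3rq_0(\epsilon-Q_0)}{3\Delta^2}-\frac{4rQ_0\mathbf q^2}{3\Delta^3},$$

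$$T_{UU}=\frac{(\epsilon-Q_0)\kappa-r}{\Delta}-\frac{2(\epsilon-Q_0)Q_0r}{\Delta^2}.$$

Now apply (5) and set $\epsilon\to-\epsilon$. The quantities $(S_-,U)$ and $\|U\|^2$ are then given by (4), with $F_-$ replaced by $gF_{SU}$ and $g^2F_{UU}$:

$$F_{SU}=N_-\Big(\frac\kappa2+\frac{4\alpha_s}{3\pi}c\Big)+\epsilon r\Big(1+\frac{e^2}{p^2}\Big),$$

$$F_{UU}=-\kappa N_+-r\Big(2-4E-2\epsilon+\frac{4eE}{N_-}\Big)+\frac{4\alpha_s}{3\pi}N_-n .\tag{8}$$

The perturbative functions $c$ and $n$ are infrared finite. The $\gamma^\mu\gamma_5$ part of the one-loop vertex drops out of $U$, and the $v^\mu\gamma_5$ and $p_c^\mu\gamma_5$ parts give the first term of (9) below.

For a transverse gluon with polarization $\varepsilon$, the vertex $1-\not v$ gives the amplitude $-\bar u_c\not\varepsilon u_b$. In the axial case its square is $4(p_b\cdot p_c+\epsilon)$. Its interference with the $S_-$ amplitude is

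$$-2k_cJ-\frac{2(k_b-k_c)(k_c+\epsilon k_b)}{k_bk_c}.$$

The averages of Sec. 2.3 then yield

$$\begin{aligned}c={}&\frac{N_+}{4(1+\epsilon)}\int_0^1\!d\xi\,\frac{2\epsilon(2\xi-1)-\xi^2+\rho(1-\xi)^2}{P_\xi^2}\\&-\frac1{pN_-}\int\! ds\Big\{2(Q_0Y-P)+\frac{s-\rho}{2s}\Big[(1-\epsilon)P+\frac{\epsilon Q_0P}{s}-sY\Big]\Big\},\\ n={}&\frac1{pN_-}\int\! ds\,\frac{(s-\rho)P}{s}\Big[\frac{Q_0(s+\rho)}{2s}+\epsilon\Big].\end{aligned}\tag{9}$$

### 2.5 Numerical values

We take $m_b=4.71$ GeV and $m_b-m_c=3.40$ GeV [10], with $M=5.2795$ GeV and $m_{D^*}=2.009$ GeV. Substitute $t=(1-\epsilon)^2\exp(-\Lambda u^2)$, where $\Lambda=\ln[(m_b-m_c)^2/m_\tau^2]$.

The four positive nodes $u_i$ of the eight-point Gauss–Legendre rule, with weights $\omega_i$, give $\int dt\,w_2\,p\,F\simeq\sum_i\Omega_iF(t_i)$. Table I contains the values needed to repeat this by hand. The same rule gives $0.12752\,\Gamma_0$ for the tree-level semitauonic width, whose exact value is $0.12753\,\Gamma_0$.

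**Table I.** The coefficient functions at the four nodes.

| $t$ | 0.49883 | 0.36412 | 0.22865 | 0.15745 |
|---|---|---|---|---|
| $10^3\Omega$ | 1.4966 | 7.5661 | 4.4855 | 0.1822 |
| $N_+$ | 1.1348 | 1.2695 | 1.4050 | 1.4762 |
| $N_-$ | 0.02227 | 0.15697 | 0.29244 | 0.36365 |
| $K_+$ | 0.158 | −0.524 | −0.864 | −0.979 |
| $K_-$ | −0.172 | −0.946 | −1.372 | −1.528 |
| $G_+$ | 45.08 | 5.257 | 2.520 | 2.000 |
| $G_-$ | −0.509 | −0.478 | −0.387 | −0.321 |
| $D_+$ | 460.7 | 3.806 | −0.489 | −0.828 |
| $D_-$ | −48.77 | −5.906 | −2.940 | −2.310 |
| $g$ | 1.253 | 0.798 | 0.445 | 0.289 |
| $c$ | −0.282 | −0.394 | −0.511 | −0.576 |
| $n$ | 0.0065 | 0.053 | 0.120 | 0.171 |

The $D_+$ integrand behaves as $0.06962/u^2$ at small $u$. Its finite part is obtained by subtracting $0.06962\,(1+\sum_i\omega_i/u_i^2)=0.9312$ from the sum.

At these masses the known light-lepton width [21,22] is

$$\Gamma_{\rm sl}=0.5686\,\Gamma_0\Big[1-\frac{\mu_\pi^2}{2m_b^2}-1.71\frac{\alpha_s}\pi-2.05\frac{\mu_G^2}{m_b^2}-17.6\frac{\rho_D^3}{m_b^3}\Big].$$

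Expanding the ratios, we obtain

$$\begin{aligned}s_+&=0.03276\Big[1+0.93\frac{\alpha_s}{\pi}+8.70\frac{\mu_G^2}{m_b^2}+5.6\frac{\rho_D^3}{m_b^3}\Big],\\ s_-&=0.01493\Big[1+0.16\frac{\alpha_s}{\pi}-0.33\frac{\mu_G^2}{m_b^2}-32.9\frac{\rho_D^3}{m_b^3}\Big],\\ \frac{(S_-,U)}{s_-}&=-0.356\frac{\alpha_s}{\pi}+0.306\frac{\kappa}{m_b^2}+23.2\frac{r}{m_b^3},\\ \frac{\|U\|^2}{s_-}&=0.037\frac{\alpha_s}{\pi}-3.87\frac{\kappa}{m_b^2}-45.6\frac{r}{m_b^3}.\end{aligned}\tag{10}$$

We use $\alpha_s=0.30(10)$ and, in GeV units,

$$\mu_G^2=0.32(6),\quad\kappa=-0.01(10),\quad\rho_D^3=0.09(9),\quad r=-0.02(10).$$

The value of $\mu_G^2$ lies between the moment fit [23] and the hyperfine splitting. The values of $\mu_\pi^2$, $\rho_D^3$ and $\rho_{LS}^3$ are those of Ref. [23] with the one-loop cutoff terms removed and the errors enlarged.

To cover the choice of mass scheme, we vary $m_b$ by $0.15$ GeV and $m_b-m_c$ by $0.03$ GeV. For omitted orders we assign 5%, which is the change in $s_+$ when the ratio is left unexpanded. The relative errors are:

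| | $m_b$ | $m_b-m_c$ | $\alpha_s$ | $\mu_G^2$ | $\rho_D^3$ | omitted orders |
|---|---|---|---|---|---|---|
| $s_+$ | 2.4% | 1.5% | 2.4% | 1.9% | 0.4% | 5% |
| $s_-$ | 0.4% | 3.2% | 0.5% | 0.1% | 2.9% | 5% |

Adding them in quadrature,

$$s_+=0.0400(26),\qquad s_-=0.0147(10).\tag{11}$$

## 3. $\bar B\to D^{(*)}\tau\bar\nu$ decays: The bounds

### 3.1 The differential decay widths

For any hadronic state, the SM lepton tensor integrated over angles gives

$$d\Gamma_\ell=d\mu\;q^2\big(|H_+|^2+|H_-|^2+|H_0|^2\big),\qquad d\Gamma_\tau=w_1\,d\Gamma_\ell+w_2\,|S_+-S_-|^2d\mu ,\tag{12}$$

where $H_{\pm,0}$ are the usual helicity amplitudes. Thus, as in Ref. [8],

$$R(H)=R_\ell(H)+R_S(H),\qquad R_\ell(H)=\frac{\int w_1\,d\Gamma_\ell(H)}{\Gamma_\ell(H)} .$$

The term $R_\ell$ is a moment of the measured light-lepton spectrum.

### 3.2 Upper bounds

**Theorem 1.** In the SM,

$$R(D)\le R_\ell(D)+\frac{s_+}{f_D},\qquad R(D^*)\le R_\ell(D^*)+\frac{s_-}{f_{D^*}}.\tag{13}$$

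*Proof.* Let $\mathcal P_H$ restrict an amplitude to the state $H$. It is an orthogonal projector for the product (3).

Parity gives $\langle D|A^\mu|\bar B\rangle=0$. The matrix element $\langle D^*|V^\mu|\bar B\rangle$ is proportional to the antisymmetric tensor contracted with both meson momenta and the polarization, so it is orthogonal to $q$. By (12),

$$f_DR_S(D)=\|\mathcal P_DS_+\|^2\le s_+,\qquad f_{D^*}R_S(D^*)=\|\mathcal P_{D^*}S_-\|^2\le s_- .\qquad\square$$

Parity also gives $(S_+,S_-)=0$. Summing (12) over all states and adding the two bounds, we get

$$f_DR(D)+f_{D^*}R(D^*)\le R(X_c)-\frac1{\Gamma_{\rm sl}}\int_{X\ne D,D^*}w_1\,d\Gamma_\ell .$$

The last integral is positive, so Theorem 1 is strictly stronger than (2).

### 3.3 A two-sided bound for the $D^*$

Let $\mathcal L=S_-+U$. The longitudinal polarization vector of the lepton pair is $(q_0q-q^2v)/(\sqrt{q^2}\,|\mathbf q|)$, and on the $D^*$ we have $q_0=q_0^*$. Up to a phase, therefore,

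$$\mathcal L(D^*)=\Sigma\,\frac{\langle D^*|q_0^*\,q\cdot A-q^2\,v\cdot A|\bar B\rangle}{\Sigma q_0^*-q^2}=\frac{\Sigma|\mathbf q|\sqrt{q^2}}{\Sigma q_0^*-q^2}\,H_0 .$$

Its norm is fixed by the light-lepton rate $\Gamma_L$ into longitudinal $D^*$ mesons:

$$R_\parallel\equiv\frac{\|\mathcal P_{D^*}\mathcal L\|^2}{f_{D^*}}=\frac1{\Gamma_\ell(D^*)}\int w_2\Big(\frac{\Sigma|\mathbf q|}{\Sigma q_0^*-q^2}\Big)^2d\Gamma_L .\tag{14}$$

**Theorem 2.** Define $\beta$ and $\theta$ in $[0,\pi/2]$ by

$$\cos^2\beta=\frac{f_{D^*}R_\parallel}{\|\mathcal L\|^2},\qquad\sin^2\theta=\frac{s_-\|U\|^2-(S_-,U)^2}{s_-\|\mathcal L\|^2}.$$

Then

$$\frac{s_-}{f_{D^*}}\cos^2\!\big[\min(\beta+\theta,\tfrac\pi2)\big]\le R_S(D^*)\le\frac{s_-}{f_{D^*}}\cos^2\!\big[\max(\beta-\theta,0)\big].\tag{15}$$

*Proof.* Write $f_{D^*}R_S(D^*)=s_-\cos^2\alpha$ with $0\le\alpha\le\pi/2$. Then $\alpha$ is the angular distance from the line through $S_-$ to the range of $\mathcal P_{D^*}$. Likewise $\beta$ is the distance from the line through $\mathcal L$ to that range.

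The Gram determinant of $S_-$ and $\mathcal L$ equals that of $S_-$ and $U$. Hence $\theta$ is the angle between the two lines. The triangle inequality for angles gives $|\alpha-\beta|\le\theta$, which is (15). $\square$

Equality in $|\alpha-\beta|\le\theta$ holds when both amplitudes lie in a plane spanned by one $D^*$ vector and one vector orthogonal to the $D^*$ states.

## 4. Numerical results for $R(D)$ and $R(D^*)$

The isospin-averaged $\bar B^0$ branching ratios are $2.16(6)\%$ for the $D$ and $5.03(11)\%$ for the $D^*$ [24]. The inclusive value $10.63(15)\%$ [23] becomes $10.22(15)\%$ when rescaled to the $B^0$ lifetime. Hence

$$f_D=0.211(7),\qquad f_{D^*}=0.492(13).$$

For the measured spectra we use the experimental averages of Ref. [25], in the parametrization of Ref. [26]:

- $D$: slope parameter $1.129(33)$.
- $D^*$: slope parameter $1.121(24)$, $R_1(1)=1.269(26)$ and $R_2(1)=0.853(17)$.

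These serve only as fits to the light-lepton distributions. We roughly double the resulting errors to allow for the choice of fit function. The integrals give

$$R_\ell(D)=0.124(3),\qquad R_\ell(D^*)=0.225(4),\qquad R_\parallel=0.0229(12).$$

An earlier fit to a single Belle data set gave $R_\ell(D^*)=0.232$ [8]. With that value, the limits on $R(D^*)$ below would rise by $0.007$.

Equation (11) gives $s_+/f_D=0.189(14)$ and $s_-/f_{D^*}=0.0298(21)$. Theorem 1 becomes

$$\boxed{R(D)\le0.313\pm0.014,\qquad R(D^*)\le0.255\pm0.005 .}\tag{16}$$

For Theorem 2, the parameter $r$ almost cancels in $\|\mathcal L\|^2$, and (10) gives $\|\mathcal L\|^2/s_-=0.94(6)$. This error includes the 6% effect of the uncertainty of $\Sigma$ on (14). The central value of $\beta$ is $0.44$.

To the order considered, $\sin^2\theta=\|U\|^2/s_-=0.014\pm0.047$. The expansion of this quantity converges slowly, so we use the upper end of its range, $\theta=0.25$. Then $0.018\le R_S(D^*)\le0.029$, and

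$$\boxed{0.243\pm0.005\le R(D^*)\le0.254\pm0.004 .}\tag{17}$$

The bounds (16) do not depend on this estimate of $\theta$.

**Table II.** Comparison of bounds, predictions and data. In the second row each limit follows from (2), with the other ratio set to its minimum $R_\ell$.

| | $R(D)$ | $R(D^*)$ | $f_DR(D)+f_{D^*}R(D^*)$ |
|---|---|---|---|
| This work | $\le0.313(14)$ | $0.243(5)$ to $0.254(4)$ | $\le0.191(4)$ |
| Saturation bound [10–12] | $\le0.53$ | $\le0.40$ | $\le0.223(5)$ |
| pQCD [1] | $0.430^{+0.021}_{-0.026}$ | $0.301(13)$ | $0.239$ |
| SM average [3] | $0.296(4)$ | $0.254(5)$ | $0.188$ |
| Experiment [2] | $0.358(24)$ | $0.278(10)$ | $0.212$ |

We draw five conclusions from Table II.

1. The saturation bound lies 19% above the usual SM value of the weighted sum. The new bound lies 2% above it.

2. Given the measured light-lepton spectra, the pQCD central values would need scalar rates $1.6$ and $2.5$ times the entire inclusive ones. No choice of form factors can produce them.

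3. The averages (1) exceed the bounds (16) by $1.6\sigma$ and $2.1\sigma$. The weighted sum exceeds its bound by $0.021(8)$, or $2.6\sigma$. This neglects the experimental anticorrelation, which would increase the significance.

4. The range (17) contains the lattice-plus-data value $0.2484(13)$ [4] and the heavy quark symmetry value $0.249(3)$ [7]. It is narrower than the error bands of the lattice-only results $0.265(13)$, $0.273(15)$ and $0.252(22)$ [4–6]. The limit $R_S(D^*)\le0.030(2)$ lies below the central values $0.036$–$0.038$ found with one of the normalizations in Ref. [8].

5. The ratio $R_D^\tau=\Gamma(\bar B\to D\tau\bar\nu)/\Gamma(\bar B\to D^*\tau\bar\nu)$ proposed in Ref. [1] obeys $R_D^\tau\le0.55(3)$. The pQCD value is $0.642^{+0.081}_{-0.070}$.

## 5. Summary and expectations

We have bounded the unmeasured scalar parts of $\bar B\to D^{(*)}\tau\bar\nu$ by inclusive rates. This gives the separate upper limits (16) and the two-sided range (17). To our knowledge these are the strongest SM constraints on the two ratios that use no calculation of exclusive form factors. They show that errors in the scalar form factors cannot raise the SM predictions to the measured central values.

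The results have three limitations. They are less precise than the best fits that combine lattice results with data, so the gain is independence from those calculations. For $R(D)$ we have only an upper limit, because the analogue of $g$ is singular near zero recoil. The errors assigned to omitted orders of the HQE are estimates, and duality violation is assumed to be covered by them.

The moments $R_\ell$ and $R_\parallel$ can be measured directly at Belle II, which would remove the fit function from the analysis. The two-loop terms of $s_\pm$ would reduce the largest theoretical error. Both theorems hold unchanged for $\bar B_s\to D_s^{(*)}\tau\bar\nu$, with the $B_s$ parameters in the inclusive rates.
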